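\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{definition}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\clco}{\mathop{\overline{\mathrm{co}}}\nolimits}
\newcommand{\nn}[1]{\lvert\!\lvert\!\lvert #1\rvert\!\rvert\!\rvert}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\Span}{span}

\begin{document}

\title[An elementary approach to the equivariant RNP]{An elementary approach to the group equivariant Radon-Nikod\'ym property}
\author{Claude}
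\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Dantas, Doucha, Jung and Raunig on the equivariant forms of the Radon-Nikod\'ym property. For a compact group $G$, it leads from the $G$-Bishop-Phelps property to strong $G$-dentability, and from there to the $G$-Krein-Milman property and the classical Bishop-Phelps property. For a locally compact $\sigma$-compact group $G$, it identifies the $G$-Radon-Nikod\'ym property with the classical one. In our proof, compactness of orbits replaces the Peter-Weyl theorem, and Fubini's theorem replaces equivariant martingales.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Radon-Nikod\'ym property (RNP) of a Banach space is defined through vector measures, but it can also be read from the shape of bounded sets and from the behaviour of operators. It is equivalent to dentability, it implies the Krein-Milman property (KMP), and by a theorem of Bourgain \cite{Bou} it is equivalent to the Bishop-Phelps property (BP). The monographs \cite{Bourgin,DU} give full accounts of this theory.

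Following work on group invariant norm-attaining operators such as \cite{DFJ}, Dantas, Doucha, Jung and Raunig \cite{DDJR} introduced versions of these properties for spaces on which a group $G$ acts by linear isometries. The definitions are recalled in Section~\ref{sec:def}. Our aim is a simpler proof of their main results, which we collect in one statement.

\begin{maintheorem}
Let $G$ be a topological group and let $X$ be a $G$-Banach space.
\begin{enumerate}
\item If $G$ is compact and $X$ has the $G$-BP, then $X$ is strongly $G$-dentable and has the BP.
\item If $X$ is strongly $G$-dentable, then it has the $G$-KMP and the BP.
\item If $X$ is weakly $G$-dentable, then it has the $G$-RNP. If $G$ is locally compact and $\sigma$-compact (in particular, if it is locally compact and second countable), then weak $G$-dentability, the $G$-RNP and the RNP are equivalent for $X$.
\end{enumerate}
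\end{maintheorem}

Let us explain what changes in the proof and what is borrowed.

For (1), the strategy is to renorm the space using distances to finite-dimensional subspaces and then to perturb the identity. It is due to Bourgain \cite[Proposition~1]{Bou}; see also \cite{Huff,Lin}. In \cite[Section~4]{DDJR} the subspaces are chosen to be invariant, by the Big Peter-Weyl theorem, and the argument uses the uniform convexity of $\ell_2$ and a separable reduction for $G$-dentability. We keep Bourgain's strategy, but take arbitrary subspaces and make the distances invariant by the usual device of a supremum over the group. We add these distances without squaring them. Deleting one term from the sum then gives a seminorm that performs the required separation, so uniform convexity is not needed. Neither is the separable reduction for $G$-dentability, because for compact groups strong $G$-dentability turns out to be ordinary dentability.

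For (2), the proof in \cite[Section~5]{DDJR} reworks Lindenstrauss' construction of extreme points with finite nets and Kuratowski's intersection theorem. We only observe that the original construction applies as it stands, since strongly $G$-dentable spaces are dentable.

For (3), the route in \cite[Section~6]{DDJR} goes from the $G$-RNP to the convergence of equivariant martingales, and then to weak $G$-dentability by building a divergent martingale on $G\times[0,1]$. We borrow this measure space. On it we induce, as in representation theory, an equivariant operator from an arbitrary operator $T\colon L_1[0,1]\to X$. A single section of its density gives a density for $T$.

No result of \cite{DDJR} is used. The classical results that we quote are listed in Section~\ref{sec:prelim}, and each of them is also used in \cite{DDJR}. Section~\ref{sec:def} contains the definitions and compares the notions of dentability. The three parts of the Main Theorem are proved in Sections~\ref{sec:BP}, \ref{sec:dent} and~\ref{sec:RNP}. Section~\ref{sec:summary} adds two examples, one of which answers a question from \cite{DDJR}.

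\section{Preliminaries}\label{sec:prelim}

\noindent\textbf{Notation.} Banach spaces are real, operators are bounded and linear, and groups are Hausdorff. We write $B_X$ for the closed unit ball, $B_\eps(x)$ for an open ball, $B_\eps(F)=\bigcup_{x\in F}B_\eps(x)$, and $\clco A$ for the closed convex hull of $A$. A \emph{slice} of $C\subseteq X$ is a nonempty set of the form $\{x\in C: f(x)>a\}$ with $f\in X^*$ and $a\in\R$. We allow $f=0$.

A \emph{$G$-Banach space} is a Banach space with a continuous action of $G$ by linear isometries. In such a space, $\clco_G A=\clco(G\cdot A)$. We denote by $\mathcal L^G(X,Y)$ the space of \emph{equivariant} operators, those with $T(gx)=gTx$ for all $g$ and $x$.

A set $C$ is \emph{dentable} if for each $\eps>0$ some $x\in C$ lies outside $\clco(C\setminus B_\eps(x))$. The space $X$ is dentable if all its nonempty bounded subsets are. The RNP, the BP and the KMP are the properties defined in Section~\ref{sec:def} when $G$ is trivial.

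We quote the following classical results.

\begin{theorem}\label{thm:classical}
Let $X$ be a Banach space.
\begin{enumerate}
\item[(a)] (See \cite[Sections III.1, V.3 and VII.6]{DU}.) The following are equivalent: $X$ is dentable; $X$ has the RNP; for each operator $T\colon L_1[0,1]\to X$ there is a Bochner integrable $\psi\colon[0,1]\to X$ with $T\chi_B=\int_B\psi(t)\,dt$ for all Borel sets $B$.
\item[(b)] (Bourgain \cite{Bou}.) If $X$ is dentable, then it has the BP.
\item[(c)] (Bishop and Phelps \cite{BP}.) The functionals attaining their supremum on a given nonempty bounded closed convex subset of $X$ are dense in $X^*$.
\end{enumerate}
\end{theorem}

The converse of (b), which part (1) of the Main Theorem generalizes, is not assumed.

\section{Definitions and basic properties}\label{sec:def}

Throughout, $X$ is a $G$-Banach space. The four definitions below come from \cite[Section~3]{DDJR}, and the sets $C$ in them are understood to be nonempty.

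\subsection{The \texorpdfstring{$G$}{G}-Bishop-Phelps and \texorpdfstring{$G$}{G}-Krein-Milman properties}

\begin{definition}
A bounded closed absolutely convex invariant set $C\subseteq X$ has the \emph{$G$-BP} if, for each $G$-Banach space $Y$, the operators $S\in\mathcal L^G(X,Y)$ for which $\sup_{x\in C}\|Sx\|$ is attained are dense in $\mathcal L^G(X,Y)$. The space $X$ has the $G$-BP if all such sets do.
\end{definition}

\begin{definition}
The space $X$ has the \emph{$G$-KMP} if $C=\clco_G(\ext C)$ for each bounded closed convex invariant $C\subseteq X$, where $\ext C$ is the set of extreme points.
\end{definition}

\subsection{\texorpdfstring{$G$}{G}-dentability}

\begin{definition}
An invariant set $C\subseteq X$ is \emph{$G$-dentable} if for each $\eps>0$ there is a finite $F\subseteq C$ with $C\not\subseteq\clco_G(C\setminus B_\eps(F))$. The space $X$ is \emph{strongly $G$-dentable} if all its bounded invariant subsets are $G$-dentable, and \emph{weakly $G$-dentable} if they are all dentable.
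\end{definition}

The next lemma combines Maynard's reduction to countable sets \cite{May}, the passage from $D$ to $G\cdot D$ used in \cite{DDJR}, and a lemma of Huff and Morris \cite{HM}. We prove it in full. The last step is a variant of the Asplund-Namioka-Bourgain argument for producing small slices (see \cite{Bourgin}).

\begin{lemma}\label{lem:set}
If $X$ is not dentable, then there are $\delta>0$ and a nonempty countable set $D\subseteq B_X$ such that $C=\clco_G(D\cup -D)$ satisfies
\begin{equation}\label{eq:thick}
C=\clco\big(C\setminus B_\delta(F)\big)\quad\text{for every finite }F\subseteq X.
\end{equation}
\end{lemma}

\begin{proof}
Take $\delta>0$ and a nonempty $D\subseteq B_X$ with $x\in\clco(D\setminus B_{4\delta}(x))$ for all $x\in D$. For each $x$, this is witnessed by countably many points of $D$. Starting from one point and repeatedly adding witnesses, we may assume that $D$ is countable.

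Every slice of $C$ meets one of the sets $D'=\pm gD$, say at $x$. Since $x\in\clco(D'\setminus B_{4\delta}(x))$, the slice also meets $D'\setminus B_{4\delta}(x)$. Thus no slice of $C$ lies in an open ball of radius $2\delta$.

We now remove the balls one at a time. Let $\clco A=C$, $z\in X$ and $A'=A\setminus B_\delta(z)$. It suffices to show that $\clco A'=C$. If not, there is $f\in X^*$ with $\sup f(A')<M:=\sup f(C)$, where we take $f=0$ if $A'$ is empty. As $A'$ is bounded, after multiplying $f$ by a large constant we have $\|y-z\|\leq M-f(y)$ on $A'$. Hence
\[
\|y-z\|+f(y)\leq M+\delta
\]
on all of $A$, and so on $C$ by convexity and continuity. The slice $\{y\in C:f(y)>M-\delta\}$ therefore lies in $B_{2\delta}(z)$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:dent}
If $X$ is weakly or strongly $G$-dentable, then it is dentable. If $X$ is dentable and $G$ is compact, then $X$ is strongly $G$-dentable.
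\end{proposition}

\begin{proof}
A set satisfying \eqref{eq:thick} is neither dentable nor $G$-dentable, so the first assertion follows from Lemma~\ref{lem:set}.

For the second, let $C$ be bounded and invariant, let $\eps>0$, and pick $x\in C$ outside $\clco(C\setminus B_\eps(x))$. The orbit $Gx$ is compact, so $Gx\subseteq B_\eps(F)$ for some finite $F\subseteq Gx$. If $y\in C\setminus B_{2\eps}(F)$, then $\dist(y,Gx)\geq\eps$, which means that $Gy\subseteq C\setminus B_\eps(x)$. Hence $x\notin\clco_G(C\setminus B_{2\eps}(F))$.
\end{proof}

\subsection{The \texorpdfstring{$G$}{G}-Radon-Nikod\'ym property}

Let $G$ act on a finite measure space $(\Omega,\Sigma,\mu)$ by \emph{regular set isomorphisms}, that is, by automorphisms of $\Sigma$ modulo null sets. Any action on $\Omega$ by measurable bijections that preserve null sets gives such an action. Put $g_*\mu(A)=\mu(g^{-1}A)$ and $r_g=dg_*\mu/d\mu$. The formula $g\cdot\chi_A=r_g\chi_{gA}$ determines an isometric action on $L_1(\mu)$, and the action on the measure space is called \emph{continuous} when this one is.

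Let $m\colon\Sigma\to X$ be a vector measure with finite variation $|m|\ll\mu$, and let $T_m\colon L_1(|m|)\to X$ be the operator determined by $T_m\chi_A=m(A)$.

\begin{definition}
The measure $m$ is \emph{$G$-quasi-invariant} if
\begin{equation}\label{eq:qi}
r_g\in L_1(|m|)\quad\text{and}\quad g\cdot m(A)=T_m(r_g\chi_{gA})\qquad(g\in G,\ A\in\Sigma).
\end{equation}
The space $X$ has the \emph{$G$-RNP} if, for each continuous action of $G$ on a finite measure space and each $G$-quasi-invariant $m$, there is $\phi\in L_1(\mu;X)$ with $m(A)=\int_A\phi\,d\mu$ for all $A\in\Sigma$.
\end{definition}

Clearly the RNP implies the $G$-RNP.

\section{Consequences of the \texorpdfstring{$G$}{G}-BP}\label{sec:BP}

This section proves part (1) of the Main Theorem.

\begin{theorem}\label{thm:BP}
If $G$ is compact and $X$ has the $G$-BP, then $X$ is strongly $G$-dentable and has the BP.
\end{theorem}

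The point is that a separable set with the $G$-BP cannot satisfy \eqref{eq:thick}.

\begin{proposition}\label{prop:BP}
Let $G$ be compact and let $C\subseteq B_X$ be a separable set with the $G$-BP. For each $\eps>0$ there is a finite $F\subseteq X$ with $C\not\subseteq\clco_G(C\setminus B_{5\eps}(F))$.
\end{proposition}

\begin{proof}
Let $(x_n)$ be dense in $C$, put $E_n=\Span\{x_1,\dots,x_n\}$, and define
\[
p_n(y)=\sup_{g\in G}\dist(gy,E_n),\qquad
\nn{y}=\|y\|+\sum_{n=1}^\infty2^{-n}p_n(y)\qquad(y\in X).
\]
Each $p_n$ is an invariant seminorm with $p_n\leq\|\cdot\|$. So $\nn{\cdot}$ is an equivalent invariant norm, and $Y=(X,\nn{\cdot})$ is a $G$-Banach space. For $y\in C$ we have $p_n(y)\to0$. Indeed, for any $\eta>0$ the compact set $Gy\subseteq C$ is covered by finitely many of the balls $B_\eta(x_k)$.

Apply the $G$-BP to the identity $I\colon X\to Y$. We get $S\in\mathcal L^G(X,Y)$ with $\|S-I\|<\eps$, and $x\in C$ with $\nn{Sy}\leq\nn{Sx}$ for all $y\in C$. Fix $n$ with $p_n(x)<\eps$, and a finite set $F$ with $(1+4\eps)B_{E_n}\subseteq B_\eps(F)$.

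Let $y\in C\setminus B_{5\eps}(F)$. Since $\|y\|\leq1$, the choice of $F$ gives $p_n(y)\geq\dist(y,E_n)\geq4\eps$. As $S$ moves the points of $C$ by less than $\eps$,
\[
p_n(Sy)\geq3\eps,\qquad\text{whereas}\qquad p_n(Sx)\leq2\eps.
\]
Now delete the $n$-th term from the norm and consider
\[
q(z)=\nn{Sz}-2^{-n}p_n(Sz)=\|Sz\|+\sum_{k\neq n}2^{-k}p_k(Sz)\qquad(z\in X).
\]
The first expression shows that $q\leq q(x)-2^{-n}\eps$ on $C\setminus B_{5\eps}(F)$. The second shows that $q$ is a continuous invariant seminorm. The same bound therefore holds on $\clco_G(C\setminus B_{5\eps}(F))$, and so this set does not contain $x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:BP}]
Suppose that $X$ is not dentable, and take $D$, $C$ and $\delta$ from Lemma~\ref{lem:set}. The set $C\subseteq B_X$ is closed, absolutely convex and invariant. It is separable because $G\cdot D$ is a countable union of compact orbits. Proposition~\ref{prop:BP} with $\eps=\delta/5$ contradicts \eqref{eq:thick}. Thus $X$ is dentable, and we conclude by Proposition~\ref{prop:dent} and Theorem~\ref{thm:classical}(b).
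\end{proof}

\section{Consequences of \texorpdfstring{$G$}{G}-dentability}\label{sec:dent}

We turn to part (2) and the first assertion of part (3). Here $G$ is arbitrary.

\begin{theorem}\label{thm:dent}
If $X$ is weakly or strongly $G$-dentable, then it has the RNP, the $G$-RNP, the BP and the $G$-KMP.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:dent}, $X$ is dentable. Theorem~\ref{thm:classical} gives the BP and the RNP, hence the $G$-RNP. Dentable spaces have the KMP, and so the $G$-KMP, by a theorem of Lindenstrauss (see \cite[Section VII.1]{DU}). We recall his argument for completeness.

Let $C$ be nonempty, bounded, closed and convex. By dentability and separation, $C$ has slices of arbitrarily small diameter. By Theorem~\ref{thm:classical}(c), each slice of $C$ contains a nonempty closed face, namely the set where a nearby functional attains its maximum. Applying these two facts repeatedly, we find inside any given slice nonempty closed faces $K_1\supseteq K_2\supseteq\cdots$ of $C$ whose diameters tend to $0$. Their common point is extreme in $C$. Thus every slice meets $\ext C$, and $C=\clco(\ext C)$ by separation.
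\end{proof}

\section{Consequences of the \texorpdfstring{$G$}{G}-RNP}\label{sec:RNP}

The following result completes the proof of the Main Theorem.

\begin{theorem}\label{thm:RNP}
Let $G$ be locally compact and $\sigma$-compact. If $X$ has the $G$-RNP, then it has the RNP and is weakly $G$-dentable.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:classical}(a), it suffices to find a density $\psi$ for a given operator $T\colon L_1[0,1]\to X$.

\smallskip
\noindent\emph{The measure space.} A left Haar measure $dh$ on $G$ is $\sigma$-finite, so there is a Borel function $w\colon G\to(0,\infty)$ for which $d\nu=w(h)\,dh$ is a probability measure. Equip $\Omega=G\times[0,1]$ with the product $\sigma$-algebra and the measure $d\mu=d\nu\,dt$, and let $g(h,t)=(gh,t)$. Then $r_g(h,t)=w(g^{-1}h)/w(h)$, and the action on $L_1(\mu)$ is
\[
(g\cdot f)(h,t)=\frac{w(g^{-1}h)}{w(h)}\,f(g^{-1}h,t).
\]
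It is continuous, since the isometry $f\mapsto wf$ onto $L_1(dh\,dt)$ turns it into left translation in the first variable.

\smallskip
\noindent\emph{The induced operator.} Identify $L_1(\mu)$ with $L_1(\nu;L_1[0,1])$ and put
\[
\widetilde Tf=\int_G h\cdot T\big(f(h,\cdot)\big)\,w(h)\,dh\qquad(f\in L_1(\mu)).
\]
Each orbit map $h\mapsto hx$ is continuous and has $\sigma$-compact, hence separable, range. Approximating $h\mapsto f(h,\cdot)$ by simple functions, we see that the integrand is strongly measurable. Thus $\widetilde T$ is well defined and $\|\widetilde T\|\leq\|T\|$. The substitution $h\mapsto gh$ gives $\widetilde T(g\cdot f)=g\cdot\widetilde Tf$.

The vector measure $m(A)=\widetilde T\chi_A$ satisfies $|m|\leq\|T\|\mu$. Hence $L_1(\mu)$ maps continuously into $L_1(|m|)$, and $T_m=\widetilde T$ on $L_1(\mu)$ because they agree on simple functions. Since $r_g\in L_1(\mu)$ and $\widetilde T$ is equivariant, \eqref{eq:qi} holds. By the $G$-RNP, $m$ has a density $\phi\in L_1(\mu;X)$.

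\smallskip
\noindent\emph{A section of the density.} For Borel sets $E\subseteq G$ and $B\subseteq[0,1]$, Fubini's theorem gives
\[
\int_E h\cdot T\chi_B\,d\nu(h)=m(E\times B)=\int_E\int_B\phi(h,t)\,dt\,d\nu(h).
\]
So for each $B$ we have $h\cdot T\chi_B=\int_B\phi(h,t)\,dt$ for almost every $h$. Choose one $h$ for which $\phi(h,\cdot)$ is Bochner integrable and this equality holds for all $B=[0,s]$ with $s\in[0,1]$ rational. Put $\psi(t)=h^{-1}\cdot\phi(h,t)$. The vector measures $B\mapsto T\chi_B$ and $B\mapsto\int_B\psi(t)\,dt$ agree on these intervals, and therefore on all Borel sets.
\end{proof}

\section{Summary and two examples}\label{sec:summary}

For compact $G$ we have obtained
\begin{gather*}
G\text{-BP}\implies\text{RNP}\implies G\text{-KMP},\\
\text{RNP}\iff\text{strong $G$-dentability}\iff\text{weak $G$-dentability}\iff G\text{-RNP}.
\end{gather*}
The two examples below play no part in the proof. The first shows that part (1) of the Main Theorem cannot be reversed. Such an example is asked for in \cite[Section~8]{DDJR}. It does not conflict with the positive result of \cite{DFJ}, which concerns invariant operators, that is, trivial actions on the range.

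\begin{example}
Let $\varphi\in\ell_1^*$ have norm one and not attain its norm, and let
\[
X=\{(a,u)\in\ell_\infty^3\oplus_\infty\ell_1: a_1+a_2+a_3=\varphi(u)\}.
\]
The group $G=\mathbb Z/3\mathbb Z$ acts by cyclically permuting the coordinates of $a$. The space $X$ embeds isomorphically into $\ell_1$, so it has the RNP. Hence it has the BP and is strongly $G$-dentable. We claim that $B_X$ fails the $G$-BP.

Let $Y$ be the Euclidean plane $\{b\in\R^3:b_1+b_2+b_3=0\}$, with the same action, and let $P\colon\R^3\to Y$ be the orthogonal projection. Then $(a,u)\mapsto Pa$ is a nonzero element of $\mathcal L^G(X,Y)$. Take any $S\in\mathcal L^G(X,Y)$. The vector $(a,u)-(Pa,0)$ is fixed by $G$ and $Y$ has no nonzero fixed vector, so $S(a,u)=S(Pa,0)$. The map $b\mapsto S(b,0)$ commutes with the rotation of $Y$ through $2\pi/3$, so it is a multiple of a rotation. Thus $\|S(a,u)\|=c\|Pa\|_2$ for some $c\geq0$.

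The projection $P$ maps $[-1,1]^3$ onto a regular hexagon. The only points of the cube sent to its vertices are the permutations of $\pm(1,1,-1)$, and these have $|a_1+a_2+a_3|=1$. As $(a,u)$ ranges over $B_X$, the vector $a$ ranges over the points of the cube with $|a_1+a_2+a_3|<1$. It can therefore approach those six points but not reach them. So $S$ attains its norm only if $S=0$, which proves the claim.
\end{example}

The second example shows that, among locally compact groups, the equivalence in part (3) holds for the $\sigma$-compact ones only.

\begin{example}
Let $G$ be locally compact but not $\sigma$-compact, and let $H$ be the open subgroup generated by a compact neighbourhood of the identity. Then $\Gamma=G/H$ is discrete and uncountable. The group acts continuously on $X=\ell_1(\Gamma;c_0)$ by permuting coordinates, and $X$ fails the RNP because it contains $c_0$.

Let $m=(m_\gamma)_{\gamma\in\Gamma}$ be a $G$-quasi-invariant measure with values in $X$. Since $\sum_\gamma|m_\gamma|(\Omega)\leq|m|(\Omega)<\infty$, the set $\Gamma_0=\{\gamma:m_\gamma\neq0\}$ is countable. The values of $T_m$ are supported on $\Gamma_0$, so \eqref{eq:qi} shows that $\Gamma_0$ is invariant. As $G$ acts transitively on $\Gamma$, the set $\Gamma_0$ is empty. Thus $m=0$, and $X$ has the $G$-RNP.
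\end{example}

\begin{thebibliography}{99}

\bibitem{BP} E.~Bishop and R.~R.~Phelps, \emph{The support functionals of a convex set}, Proc. Sympos. Pure Math., vol.~VII, Amer. Math. Soc., 1963, 27--35.

\bibitem{Bou} J.~Bourgain, \emph{On dentability and the Bishop-Phelps property}, Israel J. Math. \textbf{28} (1977), 265--271.

\bibitem{Bourgin} R.~D.~Bourgin, \emph{Geometric aspects of convex sets with the Radon-Nikod\'ym property}, Lecture Notes in Math. 993, Springer, 1983.

\bibitem{DDJR} S.~Dantas, M.~Doucha, M.~Jung and T.~Raunig, \emph{Group equivariant Radon-Nikod\'ym property and its characterizations}, arXiv:2510.23100.

\bibitem{DFJ} S.~Dantas, J.~Falc\'o and M.~Jung, \emph{Group invariant operators and some applications on norm-attaining theory}, arXiv:2110.02066.

\bibitem{DU} J.~Diestel and J.~J.~Uhl, Jr., \emph{Vector measures}, Math. Surveys 15, Amer. Math. Soc., 1977.

\bibitem{Huff} R.~E.~Huff, \emph{On non-density of norm-attaining operators}, Rev. Roumaine Math. Pures Appl. \textbf{25} (1980), 239--241.

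\bibitem{HM} R.~E.~Huff and P.~D.~Morris, \emph{Geometric characterizations of the Radon-Nikod\'ym property in Banach spaces}, Studia Math. \textbf{56} (1976), 157--164.

\bibitem{Lin} J.~Lindenstrauss, \emph{On operators which attain their norm}, Israel J. Math. \textbf{1} (1963), 139--148.

\bibitem{May} H.~B.~Maynard, \emph{A geometrical characterization of Banach spaces with the Radon-Nikodym property}, Trans. Amer. Math. Soc. \textbf{185} (1973), 493--500.

\end{thebibliography}

\end{document}
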